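\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathcal{C}}
\newcommand{\coend}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\coev}{\mathrm{coev}}
\newcommand{\mt}{\mathrm{t}}
\newcommand{\Sk}{\mathrm{S}}
\newcommand{\V}{\mathrm{V}_{\C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\boldsymbol{\Sigma}}
\newcommand{\adCob}{\check{\mathrm{C}}\mathrm{ob}_{\C}}
\newcommand{\Vect}{\mathrm{Vect}_{\Bbbk}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A Short Construction of Non-Semisimple TQFTs]{A Short Construction of
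3-Dimensional TQFTs From Non-Semisimple Modular Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of De Renzi, Gainutdinov, Geer,
Patureau-Mirand, and Runkel which associates a $2+1$-TQFT with every modular
category and computes its state spaces. The Kirby color is defined as the unique
color whose meridian cuts projective edges, and its other properties are deduced
from this one. The argument does not use the Hopf algebra structure of the coend,
and a single computation yields both monoidality and the state spaces.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper we give a short proof that every modular category, semisimple or
not, determines a $2+1$-dimensional \emph{Topological Quantum Field Theory}
(\emph{TQFT}). This is the main theorem of De Renzi, Gainutdinov, Geer,
Patureau-Mirand, and Runkel \cite{DGGPR22}. We prove it in the same generality:
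the characteristic is arbitrary, and the source category is theirs, with all of
its decorations.

To state the result, call \emph{modular} a finite ribbon category $\C$ with
non-degenerate braiding, write $\C(X,Y)$ for its morphism spaces, and write
$\coend=\int^{X}X^*\otimes X$ for its coend. The source of the TQFT is the
category $\adCob$ of \emph{admissible cobordisms}, recalled in
Section~\ref{S:cob}. Its surfaces carry labeled points and its cobordisms carry
labeled graphs. Any component of a cobordism that misses the incoming boundary
must contain an edge with projective label. Theorems~\ref{T:states}
and~\ref{T:monoidal} give the following.

\begin{theorem}\label{T:main}
Let $\C$ be a modular category over an algebraically closed field $\Bbbk$. There
is a symmetric monoidal functor $\V:\adCob\to\Vect$ whose value on a connected
surface of genus $g$, with positive points labeled by $V_1,\dots,V_p$, is
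isomorphic to
\[
 \C(\coend^{\otimes g}\otimes V_1\otimes\dots\otimes V_p,\one)^*.
\]
\end{theorem}

\subsection{Previous results}

The semisimple case is due to Reshetikhin and Turaev \cite{RT91,T94}. Hennings
\cite{He96} and Lyubashenko \cite{Ly95} removed semisimplicity for invariants of
closed 3-manifolds, and Kerler and Lyubashenko \cite{KL01} did so for cobordisms
between connected surfaces. Modified traces led to monoidal theories, for Hopf
algebras in \cite{DGP18} and for all modular categories in \cite{DGGPR22}. The
proof in \cite{DGGPR22} develops the theory of integrals of the Hopf algebra
$\coend$, builds from it a functor on bichrome graphs, and applies the universal
construction of \cite{BHMV95}. It then proves monoidality, and it computes state
spaces separately by inverting the Drinfeld map.

Later constructions pass through larger structures. De Renzi \cite{D21,D26}
obtains the theory from extended TQFTs, and Lagiotis \cite{La25} starts from a
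conjectural presentation of a cobordism 2-category. Ha\"ioun \cite{Ha25} recovers
the undecorated theory at the boundary of the $3+1$-dimensional TQFT of
\cite{CGHP26}.

Our proof is closest to \cite{DGGPR22} and \cite{CGHP26}, and it borrows several
ideas. From \cite{DGGPR22} we keep the combination of surgery with the universal
construction, and the device of lifting along $G^*\otimes G\to\coend$ next to a
projective edge. Admissible skein modules are due to Costantino, Geer, and
Patureau-Mirand \cite{CGP23}, and to Reutter and Walker. Our
Proposition~\ref{P:open} is related to their right exactness \cite{RST24}, and
their values on handlebodies are studied in \cite{MW24}. The cutting morphism
comes from \cite{CGPT20,CGPV23}, and our normalization of the trace appears in
\cite{Ha25}. It is well known that the Hopf pairing exchanges integrals and
cointegrals \cite{Ke97,KL01}, and that the cointegral cuts projective objects
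\cite{GR20}. Proposition~\ref{P:red} uses this circle of ideas in reverse. In the
semisimple case, the Hopf pairing is already used to single out the Kirby color
in \cite{BHMV92}.

\subsection{Summary of the construction}

We work with ribbon graphs in which an edge labeled by $\coend$ may end in an
unlabeled loop. We call such an ending a \emph{lasso}. Surgery components,
bichrome coupons, states, and the covectors that detect states are all made of
lassos, so only one well-definedness statement has to be proved
(Proposition~\ref{P:open}). There are three steps.
\begin{enumerate}
\item In Section~\ref{S:alg} we restate modularity as follows: every natural
operation on a strand is obtained by encircling it with a unique color. We
define the Kirby color as the color that cuts the strand.
\item In Section~\ref{S:inv} we verify identities in a solid torus by passing a
strand through its hole. The Kirby color cuts this strand, and the handle slide
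becomes an isotopy. This yields invariants of closed 3-manifolds.
\item In Section~\ref{S:tqft} we apply the universal construction to cobordisms
decorated with lassos. These supply enough covectors to compute the state space
of any surface, connected or not, and monoidality follows.
\end{enumerate}
The product, coproduct, antipode, and integrals of $\coend$ play no role in these
steps, and neither do the Drinfeld map, chromatic maps, or presentations of
cobordism categories.

Besides basic facts on finite ribbon categories, we quote the existence of the
modified trace and of its graph invariant, the surgery theorems of
Lickorish--Wallace and Kirby, and the associativity of gluing corrected by Maslov
indices. All of these predate \cite{DGGPR22} and are inputs there too. No result
of \cite{DGGPR22} is used, except in the final comparison
(Remark~\ref{R:compare}).

\subsection*{Conventions and notations}

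Everything is linear over the algebraically closed field $\Bbbk$. Manifolds are
compact and oriented, and diffeomorphisms preserve orientations. Ribbon graphs
are those of \cite{T94}, and diagrams are read upwards. The \emph{total label} of
a row of strands is the tensor product of their labels, dualized for downward
strands. An edge is \emph{projective} if its label is.

\section{Modular categories}\label{S:alg}

\subsection{Finite ribbon categories and coends}

Let $\C$ be a finite ribbon category, with simple unit $\one$, which we may take
to be strict. We write $c$ for the braiding, $\vartheta$ for the twist,
$\ev_X:X^*\otimes X\to\one$ and $\coev_X:\one\to X\otimes X^*$ for the duality,
and $F$ for the Reshetikhin--Turaev functor \cite[Ch.~I]{T94}. The tensor product
is exact, and the projective objects form a tensor ideal, are closed under duals,
and coincide with the injective objects \cite[Secs.~4.2 \& 6.1]{EGNO15}.

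The coend $\coend$ exists \cite[Sec.~5.1]{KL01}. It has structure morphisms
$i_X:X^*\otimes X\to\coend$, and every family
$A\otimes X^*\otimes X\otimes B\to W$ that is dinatural in $X$ factors uniquely
through $\id_A\otimes i_X\otimes\id_B$. In particular the $i_X$ are jointly epic.
The image of $i_{X\oplus Y}$ contains those of $i_X$ and $i_Y$, and $\coend$ has
finite length, so we can fix an object $G$ for which $i_G$ is an epimorphism.

Define $\omega_Y:\coend\otimes Y\to Y$, $\omega:\coend\otimes\coend\to\one$, and
the automorphism $\mathcal T$ of $\coend$ by
\begin{align}
 \omega_Y\circ(i_X\otimes\id_Y)
   &=(\ev_X\otimes\id_Y)\circ\bigl(\id_{X^*}\otimes(c_{Y,X}\circ c_{X,Y})\bigr),
   \label{E:clasp}\\
 \omega\circ(\id_\coend\otimes i_Y)
   &=\ev_Y\circ(\omega_{Y^*}\otimes\id_Y),\label{E:hopf}\\
 \mathcal T\circ i_X&=i_X\circ(\id_{X^*}\otimes\vartheta_X).\notag
\end{align}
Equation~\eqref{E:clasp} depicts a cap clasping a vertical strand. Equation
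\eqref{E:hopf} depicts two caps clasping each other, so $\omega$ is the usual
Hopf pairing.

\subsection{Modularity}

The category $\C$ is \emph{modular} if
\[
 \omega^\flat:=(\omega\otimes\id_{\coend^*})\circ(\id_\coend\otimes\coev_\coend)
 :\coend\to\coend^*
\]
is invertible. We assume this from now on.

\begin{lemma}\label{L:modular}
Let $A\in\C$. Every natural transformation $\nu_Y:A\otimes Y\to Y$ has the form
$\omega_Y\circ(a\otimes\id_Y)$ for a unique $a\in\C(A,\coend)$. The same holds if
$Y$ ranges only over projective objects.
\end{lemma}

\begin{proof}
The formula $\ev_Y\circ(\nu_{Y^*}\otimes\id_Y)$ identifies natural
transformations with dinatural families $A\otimes Y^*\otimes Y\to\one$, hence
with $\C(A\otimes\coend,\one)\cong\C(A,\coend^*)$. By \eqref{E:hopf}, it sends
$\omega_Y\circ(a\otimes\id_Y)$ to $\omega^\flat\circ a$, which proves the first
claim. The functors $Y\mapsto A\otimes Y$ and $Y\mapsto Y$ are right exact, so a
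natural transformation given on projective objects extends uniquely to $\C$ by
means of projective presentations.
\end{proof}

\subsection{Traces and the Kirby color}

A modular category is unimodular \cite[Lem.~5.2.8]{KL01}. Therefore
\cite[Thm.~5.5 \& Cor.~5.6]{GKP22} applies.

\begin{proposition}\label{P:trace}
There are linear forms $\mt_P:\C(P,P)\to\Bbbk$, for $P$ projective, such that:
\begin{enumerate}[label=(\roman*)]
\item $\mt_P(f\circ h)=\mt_{P'}(h\circ f)$ for all $h:P\to P'$ and $f:P'\to P$
with $P'$ projective;
\item for every $X\in\C$, the forms $\mt_{P\otimes X}$ and $\mt_{X\otimes P}$ are
obtained by taking the partial trace over $X$ and applying $\mt_P$;
\item for every $W\in\C$, the pairing $\C(W,P)\times\C(P,W)\to\Bbbk$ given by
$(f,h)\mapsto\mt_P(f\circ h)$ is perfect.
\end{enumerate}
\end{proposition}

Cutting a projective edge of a labeled ribbon graph $T\subset S^3$ gives a graph
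that $F$ sends to an endomorphism $f$ of a projective object $P$. The scalar
$F'(T):=\mt_P(f)$ is an isotopy invariant of $T$ \cite{GPT09,GPV13}: two cuts can
be made at once, and then compared by (ii). Applied to the two sides of the
closure of a single coupon, this gives $\mt_{P^*}(f^*)=\mt_P(f)$.

For $P$ projective, choose bases $x_k$ of $\C(\one,P)$ and $x^k$ of $\C(P,\one)$
that are dual for the pairing (iii). The \emph{cutting morphism} is
\[
 \kappa_P:=\sum_k x_k\circ x^k\in\C(P,P).
\]

\begin{lemma}\label{L:kappa}
The family $\kappa$ is natural and non-zero, and $(\kappa_{P^*})^*=\kappa_P$.
\end{lemma}

\begin{proof}
Let $h:P\to P'$, and let $y_l,y^l$ be dual bases for $P'$. By cyclicity, both
$h\circ\kappa_P$ and $\kappa_{P'}\circ h$ expand to
$\sum_{k,l}\mt_{P'}(h\circ x_k\circ y^l)\,y_l\circ x^k$. If $P$ is the projective
cover of $\one$, then $\mt_P(\kappa_P)=\dim\C(P,\one)=1$. Finally,
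$\mt_{P^*}(f^*)=\mt_P(f)$ shows that $(x^k)^*$ and $(x_k)^*$ are dual bases for
$P^*$.
\end{proof}

\begin{definition}\label{D:kirby}
The \emph{Kirby color} is the morphism $\Lambda\in\C(\one,\coend)$ such that
\[
 \omega_P\circ(\Lambda\otimes\id_P)=\kappa_P\qquad\text{for all projective }P.
\]
By Lemmas~\ref{L:modular} and~\ref{L:kappa}, it exists, is unique, and is
non-zero.
\end{definition}

\section{Closed 3-manifold invariants}\label{S:inv}

Throughout this section, $M$ is a connected 3-manifold. Its boundary carries a
fixed, possibly empty, set of labeled points, at which all graphs end.

\subsection{Lasso graphs}

A \emph{lasso} is an unlabeled coupon with one input and two outputs. The input,
called the \emph{stem}, is an upward edge labeled by $\coend$. The outputs are
the two ends of one unlabeled edge, called the \emph{loop}. The loop runs from
the right output to the left one, so that labeling it by $X$ would give the
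coupon the target $X^*\otimes X$. It may be knotted and linked in any way.

A \emph{lasso graph} is a ribbon graph labeled by $\C$, except for the coupons
and loops of finitely many lassos. It is \emph{blue} if it has no lassos, and
\emph{admissible} if it has a projective edge. A \emph{box} is a copy of
$D^2\times[0,1]$ in the interior of $M$, which graphs enter in the standard way
through the bottom and top faces.

Let $\Sk(M)$ be the vector space spanned by isotopy classes of admissible lasso
graphs in $M$, modulo two kinds of relations. Each is imposed only when part of a
projective edge lies outside the box involved.
\begin{itemize}
\item[(S)] $\sum_k a_kT_k=0$, if the graphs $T_k$ agree outside a box $D$, are
blue inside it, and satisfy $\sum_k a_kF(T_k\cap D)=0$.
\item[(L)] If a box contains a coupon $i_X$, followed by a stem and by the coupon
of its lasso, then these may be replaced by two parallel strands, and the loop
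labeled by $X$.
\end{itemize}
Blue admissible graphs modulo (S) form the \emph{admissible skein module}
$\Sk_0(M)$.

Any lasso in an admissible graph can be \emph{opened} as follows. Choose a
projective edge, with label $P$, and drag a finger of it until its tip runs
upwards just to the right of the coupon of the lasso. Since $\coend\otimes P$ is
projective, the epimorphism $i_G\otimes\id_P$ has a section
\[
 s:\coend\otimes P\to G^*\otimes G\otimes P.
\]
Replace the coupon of the lasso and the tip of the finger by a coupon $s$, and
label the loop by $G$. This does not change the class in $\Sk(M)$, because it
amounts to inserting $\id=(i_G\otimes\id_P)\circ s$ by (S) and then applying (L).

\begin{proposition}\label{P:open}
The natural map $\Sk_0(M)\to\Sk(M)$ is an isomorphism. Its inverse opens all
lassos.
\end{proposition}

The proof is in Appendix~\ref{A:open}. It follows that $F$ is defined on
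$\Sk(D^2\times[0,1])$. Likewise, $F'$ is a linear form on $\Sk(S^3)$: it respects
(S), since we can cut the projective edge outside the box.

\begin{lemma}\label{L:box}
Suppose a box contains $q$ whole lassos, whose coupons sit side by side at its
bottom left, and is otherwise blue. Cut off these coupons, label the loops by
$X_1,\dots,X_q$, and write the resulting dinatural family of values of $F$ as
$\varphi\circ(i_{X_1}\otimes\dots\otimes i_{X_q}\otimes\id)$. If there is a
projective edge outside the box, then the contents of the box can be replaced by
a coupon $\varphi$.
\end{lemma}

\begin{proof}
In both graphs, insert $(i_G\otimes\id_P)\circ s$ on each stem just below the
box, and move the coupons $i_G$ into the box. By (L) and (S), both boxes reduce
to the coupon $\varphi\circ(i_G\otimes\dots\otimes i_G\otimes\id)$.
\end{proof}

For example, a lasso whose loop clasps a strand $Y$ as in \eqref{E:clasp} equals
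the coupon $\omega_Y$, and two lassos whose loops clasp as in \eqref{E:hopf}
equal the coupon $\omega$.

Let $H_g\subset\R^2\times[0,1]$ be the handlebody obtained by attaching $g$
standard handles side by side to the top face of a box. Place marked points of
total label $A$ on the bottom face, and of total label $V$ on the top face, to
the right of the handles. For $f\in\C(A,\coend^{\otimes g}\otimes V)$, let
$\langle f\rangle$ be the graph in $H_g$ made of a coupon $f$ and $g$ lassos. The
$j$th output of the coupon is the stem of the $j$th lasso, whose loop runs once
through the $j$th handle, with blackboard framing.

\begin{lemma}\label{L:normal}
If one of the points on the bottom face has a projective label, then every
element of $\Sk(H_g)$ has the form $\langle f\rangle$.
\end{lemma}

\begin{proof}
A projective edge reaches the boundary, so (S) and (L) apply freely. Since
$\langle f\rangle$ is linear in $f$, it suffices to treat a blue graph. After an
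isotopy, it meets the $j$th handle in parallel strands. We fuse them into a
single strand, with some label $X_j$, taking $X_j=\one$ if there are none. What
lies in the box evaluates to a morphism
$h:A\to X_1^*\otimes X_1\otimes\dots\otimes X_g^*\otimes X_g\otimes V$. By (L),
the graph equals
$\langle(i_{X_1}\otimes\dots\otimes i_{X_g}\otimes\id_V)\circ h\rangle$.
\end{proof}

\subsection{Red circles}

Let $K$ be an oriented framed knot. Isotope it to contain a small cup, and
replace the cup by a coupon $\Lambda$ followed by a stem and by the coupon of a
lasso. The rest of $K$ becomes the loop. We call the result a \emph{red circle}.
The cup can be moved along $K$, so the red circle depends only on $K$, up to
isotopy.

\begin{proposition}\label{P:red}
The following operations on an admissible graph preserve its class in $\Sk(M)$:
\begin{enumerate}[label=(\roman*)]
\item replacing a $0$-framed red meridian of an edge with projective label $P$ by
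$\kappa_P$, that is, cutting the edge, closing its ends with coupons $x^k$ and
$x_k$, and summing over $k$;
\item reversing the orientation of a red circle;
\item sliding an edge, or a loop, over a red circle.
\end{enumerate}
\end{proposition}

\begin{proof}
For one orientation of the meridian, (i) is Lemma~\ref{L:box} together with
Definition~\ref{D:kirby}. For the other, rotating the picture by a half turn
gives $(\kappa_{P^*})^*$, which equals $\kappa_P$.

For (ii) and (iii), let $K$ be the red circle in question, and open all other
lassos away from it. The move then takes place in a solid torus around $K$. We
arrange that this solid torus meets the rest of the graph only in a short piece
of a projective edge, dragged there for the purpose, and, for (iii), in a short
piece of the sliding edge. Identify it with $H_1$, so that $K$ becomes the
$0$-framed core and all marked points lie on the bottom face. By
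Lemma~\ref{L:normal}, the graphs in $H_1$ before and after the move equal
$\langle a\rangle$ and $\langle a'\rangle$ for some $a,a'\in\C(A,\coend)$. It
suffices to show that $a=a'$.

Add a vertical strand, with an arbitrary projective label $P$, that clasps the
handle of $H_1$ as in \eqref{E:clasp}. By Lemma~\ref{L:box}, the two graphs now
evaluate under $F$ to $\omega_P\circ(a\otimes\id_P)$ and
$\omega_P\circ(a'\otimes\id_P)$.

On the other hand, in both graphs $K$ is a $0$-framed meridian of the new strand.
By (i), it disappears and cuts that strand. For (ii), the two graphs are now the
same. For (iii), pull the two loose ends away from $H_1$, which empties its hole.
The slid edge then differs from the original one by a band sum with a split
$0$-framed unknot, so the two graphs are isotopic. In both cases the evaluations
agree for all $P$, and Lemma~\ref{L:modular} gives $a=a'$.
\end{proof}

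By Lemma~\ref{L:box}, a split red unknot with framing $\pm1$ acts as
multiplication by a scalar $\Delta_\pm$.

\begin{lemma}\label{L:delta}
The scalars $\Delta_+$ and $\Delta_-$ are non-zero.
\end{lemma}

\begin{proof}
A strand with projective label $P$, encircled by a red meridian of framing
$\pm1$, evaluates to $\omega_P\circ((\mathcal T^{\pm1}\circ\Lambda)\otimes\id_P)$.
Since $\mathcal T^{\pm1}\circ\Lambda\neq0$, this is non-zero for some $P$ by
Lemma~\ref{L:modular}. Sliding the strand over the meridian unlinks the two, so
the same morphism is $\Delta_\pm$ times an endomorphism of $P$.
\end{proof}

Multiplying $\mt$ by $u\in\Bbbk^\times$ divides $\kappa$, $\Lambda$, and
$\Delta_\pm$ by $u$. As $\Bbbk$ is algebraically closed, we can and do normalize
$\mt$ so that
\[
 \delta:=\Delta_+=\Delta_-^{-1}.
\]

\subsection{The surgery invariant}

A closed connected 3-manifold containing a ribbon graph can be presented by a
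framed surgery link $L\subset S^3$ and a graph $T\subset S^3\smallsetminus L$. By
Kirby's theorem \cite{Ki78}, in its version for graphs
\cite{RT91}, \cite[Sec.~II.3]{T94}, two presentations of diffeomorphic pairs are
related by the following moves: isotopy, addition to $L$ or removal from $L$ of a
split unknot with framing $\pm1$, and slides of edges of $T$ or of components of
$L$ over components of $L$. Let $\sigma(L)$ be the signature of the linking
matrix.

\begin{theorem}\label{T:invariant}
Let $T$ be an admissible lasso graph in a closed connected 3-manifold $M$ with
surgery link $L$. Regard $L$ as a union of red circles. Then
\[
 Z(M,T):=\delta^{-\sigma(L)}F'(L\cup T)
\]
is a diffeomorphism invariant of $(M,T)$, and $Z(M,-)$ is a linear form on
$\Sk(M)$.
\end{theorem}

\begin{proof}
Slides and changes of orientation preserve $\sigma(L)$, and they preserve
$F'(L\cup T)$ by Proposition~\ref{P:red}. A split unknot with framing $\pm1$ adds
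$\pm1$ to the signature and multiplies $F'$ by $\delta^{\pm1}$. For the last
claim, given a relation in $M$, isotope the surgery tori off its box and its
graphs. It then becomes a relation in $\Sk(S^3)$.
\end{proof}

\section{2+1-TQFTs}\label{S:tqft}

\subsection{Admissible cobordisms and universal construction}\label{S:cob}

We first recall the category $\adCob$ of \cite[Sec.~4.3]{DGGPR22}. An object
$\bS$ is a closed surface $\Sigma$, with a finite set of framed, signed points
labeled by objects of $\C$, and with a Lagrangian subspace
$\lambda\subset H_1(\Sigma;\R)$. A morphism is a triple $(M,T,n)$, up to
diffeomorphism relative to the boundary. Here $M$ is a cobordism, $T\subset M$ is
a bichrome graph (see below) ending at the marked points, and $n$ is an integer.
Morphisms are composed by gluing, and the integer of the composite is
\[
 n+n'-\mu(M_*\lambda,\lambda',M'^*\lambda''),
\]
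where $\mu$ is the Maslov index on the middle surface. This composition is
associative \cite[Ch.~IV]{T94}. When the outer surfaces are empty, $M_*\lambda$
and $M'^*\lambda''$ are the kernels of the maps induced on $H_1$ by the
inclusions of the middle surface into $M$ and $M'$. The tensor product is
disjoint union. A morphism belongs to $\adCob$ if it is \emph{admissible}: every
component of $M$ that misses the incoming boundary contains a projective
edge.\footnote{For semisimple $\C$, this condition is waived in \cite{DGGPR22} by
adding unknots labeled by $\one$. The same convention can be used here, since
such unknots do not change classes in $\Sk(M)$.}

A \emph{bichrome graph} has labeled blue edges and coupons, unlabeled red edges
that avoid the boundary, and bichrome coupons. A bichrome coupon has the shape of
$i_X:X^*\otimes X\to\coend$, or of the structure morphism
$j_X:\mathcal E\to X\otimes X^*$ of the end $\mathcal E=\int_XX\otimes X^*$, with
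red edges in place of $X$. Joining the two red ends at every bichrome coupon
produces an oriented framed link.

We turn bichrome graphs into lasso graphs. After bending legs, each of the
families $i_X$ and $j_X$ becomes a natural transformation $A\otimes Y\to Y$, with
$(A,Y)=(\coend^*,X^*)$ or $(\mathcal E,X)$. By Lemma~\ref{L:modular}, it equals
$\omega_Y\circ(a\otimes\id_Y)$ for a unique $a:A\to\coend$. Accordingly, we
replace each bichrome coupon by an unbroken red strand clasped by a small lasso,
whose stem is joined to the blue leg by a coupon $a$. The red edges now form a
link, and we regard its components as red circles.

This rule commutes with gluing and with disjoint union, and it keeps all blue
edges. It therefore defines a symmetric monoidal functor, equal to the identity
on objects, from $\adCob$ to the category defined in the same way with lasso
graphs. It suffices to construct $\V$ on the latter and to compose. \emph{From
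now on, cobordisms carry lasso graphs.}

For a closed admissible morphism, let $Z(M,T,n)$ be $\delta^n$ times the product
of the invariants of its components. Following \cite{BHMV95}, let $\V(\bS)$ be
the vector space spanned by admissible morphisms $\varnothing\to\bS$, modulo the
linear combinations $v$ such that $Z(\mathbb M'\circ v)=0$ for all admissible
$\mathbb M':\bS\to\varnothing$. Composition makes $\V$ a functor, and $Z$
identifies $\V(\varnothing)$ with $\Bbbk$. Disjoint union induces maps
\[
 \chi_{\bS,\bS'}:\V(\bS)\otimes\V(\bS')\to\V(\bS\sqcup\bS').
\]
They are well defined, because capping one boundary of an admissible morphism
$\bS\sqcup\bS'\to\varnothing$ with an admissible morphism gives an admissible
morphism. They are natural, associative, unital, and symmetric, because disjoint
union is. It remains to prove that they are bijective, and to compute $\V(\bS)$.

Write $[M,T]\in\V(\bS)$ for the class of $(M,T,0)$, so that the class of
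$(M,T,n)$ is $\delta^n[M,T]$. Maslov indices do not depend on graphs. Hence, by
Theorem~\ref{T:invariant}, $[M,T]$ depends only, and multilinearly, on the
classes defined by $T$ in the skein modules of the components of $M$. A closed
component can be replaced by its invariant.

\subsection{Surgery axioms}

\begin{proposition}\label{P:surgery}
Let $(M,T,0):\varnothing\to\bS$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item If $M_K$ is obtained by surgery on a framed knot
$K\subset M\smallsetminus T$, then $[M_K,T]=\delta^e[M,T\cup K]$ for some integer
$e$, where $K$ is red on the right.
\item Suppose a sphere in the interior of $M$ meets $T$ in a single point, on an
edge with projective label $P$. Let $\hat M$ be obtained by cutting along the
sphere and attaching two balls, and let $T_k$ be obtained by closing the two
loose ends with coupons $x^k$ and $x_k$. Then $[M,T]=\sum_k[\hat M,T_k]$.
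\end{enumerate}
\end{proposition}

\begin{proof}
Part (i) is the definition of $Z$, up to the usual comparison between signatures
and Maslov indices. We carry it out in Appendix~\ref{A:maslov}.

For (ii), cutting along a sphere does not change the kernel of
$H_1(\Sigma;\R)\to H_1(M;\R)$, so it does not affect the Maslov index of a
composition with $\mathbb M':\bS\to\varnothing$. It therefore suffices to prove
$Z(M,T)=\sum_kZ(\hat M,T_k)$ for closed connected $M$.

Suppose the sphere does not separate. Choose a surgery link $L$ for $\hat M$, and
bring the two balls next to each other in its complement. Then $(M,T)$ is
presented by joining the two loose ends and adding to $L$ a $0$-framed meridian
of the resulting edge. This is the standard surgery description of a 1-handle
\cite[Sec.~5.4]{GS99}. The signature is unchanged, and the claim is
Proposition~\ref{P:red}(i).

Suppose the sphere separates. Then $M$ is a connected sum, and has a surgery link
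$L_1\sqcup L_2$ whose two parts lie on opposite sides of the sphere in $S^3$.
Open the lassos on each side, using the edge $P$. The two sides evaluate to some
$x\in\C(\one,P)$ and $y\in\C(P,\one)$. Since signatures add, the claim reads
\[
 \mt_P(x\circ y)=\sum_k\mt_P(x\circ x^k)\,\mt_P(x_k\circ y),
\]
and this holds because $x=\sum_k\mt_P(x\circ x^k)\,x_k$.
\end{proof}

\subsection{Algebraic state spaces}

Consider $H_g$ with no marked points on its bottom face, and with total label $V$
on its top face. Set $W:=\coend^{\otimes g}\otimes V$. Fix an exact sequence
\[
 0\to\one\xrightarrow{\ \eta\ }Q\xrightarrow{\ d\ }Q'
\]
with $Q$ and $Q'$ injective, hence projective. Applying $\C(W,-)$ and dualizing
by Proposition~\ref{P:trace} gives an exact sequence
\begin{equation}\label{E:exact}
 \C(Q',W)\xrightarrow{\ -\circ d\ }\C(Q,W)\xrightarrow{\ \tau\ }\C(W,\one)^*\to0,
 \qquad \tau(f)(y)=\mt_Q(\eta\circ y\circ f).
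\end{equation}
For $f\in\C(Q,W)$, let $\langle f\rangle_\eta\in\Sk(H_g)$ be the graph
$\langle f\rangle$ with its bottom edge closed by a coupon $\eta$.

\begin{lemma}\label{L:span}
The formula $\psi(\tau(f)):=\langle f\rangle_\eta$ defines a surjective linear
map $\psi:\C(W,\one)^*\to\Sk(H_g)$.
\end{lemma}

\begin{proof}
If $f=h\circ d$, split the coupon $f$ into coupons $d$ and $h$. The edge $Q'$
between them is projective, so we may then merge $\eta$ with $d$, which gives
zero. By \eqref{E:exact}, $\psi$ is well defined.

Given an admissible graph, drag a finger of a projective edge $P$ down to a
collar of the bottom face. Its tip is a morphism $x:\one\to P\otimes P^*$. By
Lemma~\ref{L:normal}, the part above the collar equals $\langle h\rangle$ for
some $h$. Since $P\otimes P^*$ is injective, $x=u\circ\eta$ for some $u$. The
graph therefore equals $\langle h\circ u\rangle_\eta$.
\end{proof}

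\begin{lemma}\label{L:detect}
Let $H'_g$ be the closure of $S^3\smallsetminus H_g$. For every $y\in\C(W,\one)$
there is a lasso graph $T_y\subset H'_g$ such that
$F'(\psi(\varphi)\cup T_y)=\varphi(y)$ for all $\varphi\in\C(W,\one)^*$.
\end{lemma}

\begin{proof}
To the right of each handle of $H_g$, place a lasso whose loop clasps that handle
as in \eqref{E:hopf}. Bend its stem upwards with $\coev_\coend$. The $g$ stems
and the marked points then have total label $(\coend^*)^{\otimes g}\otimes V$,
and we close them with the coupon
\[
 y\circ\bigl(((\omega^\flat)^{-1})^{\otimes g}\otimes\id_V\bigr).
\]
This defines $T_y$. In $\langle f\rangle_\eta\cup T_y$, Lemma~\ref{L:box} replaces
each pair of clasped lassos, with its bent stem, by $\omega^\flat$. What remains
is an edge $Q$ from $\eta$ to $y\circ f$. Its invariant is
$\mt_Q(\eta\circ y\circ f)=\tau(f)(y)$.
\end{proof}

\subsection{State spaces and monoidality}

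Let $\bS$ be any object, with connected components $\Sigma_1,\dots,\Sigma_q$.
Identify each marked surface $\Sigma_j$ with the boundary of a handlebody
$H_{g_j}$ as above, and let $W_j$ and $\psi_j$ be the corresponding object and
map. Define
\begin{align*}
 \Psi_{\bS}:\C(W_1,\one)^*\otimes\dots\otimes\C(W_q,\one)^*&\to\V(\bS),\\
 \varphi_1\otimes\dots\otimes\varphi_q&\mapsto
 \Bigl[\,\bigsqcup_jH_{g_j},\bigsqcup_j\psi_j(\varphi_j)\Bigr].
\end{align*}

\begin{theorem}\label{T:states}
The map $\Psi_{\bS}$ is an isomorphism.
\end{theorem}

\begin{proof}
For $y_j\in\C(W_j,\one)$, the morphism
$\bigl(\bigsqcup_jH'_{g_j},\bigsqcup_jT_{y_j},0\bigr):\bS\to\varnothing$ is
admissible, because all its components meet the incoming boundary. By
Lemma~\ref{L:detect}, its pairing with
$\Psi_{\bS}(\varphi_1\otimes\dots\otimes\varphi_q)$ is
$\delta^e\prod_j\varphi_j(y_j)$. Here $e$ is a Maslov term, independent of the
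$\varphi_j$ and of the $y_j$. These functionals separate the points of the tensor
product, so $\Psi_{\bS}$ is injective.

For surjectivity, consider a vector $[M,T]$. We may assume that $M$ has no closed
components. Two connected 3-manifolds with the same boundary are related,
relative to the boundary, by surgery on a framed link. This is the relative
Lickorish--Wallace theorem, see \cite[Sec.~1.8]{BHMV95}. By
Proposition~\ref{P:surgery}(i), we may therefore assume that each component of
$M$ is the connected sum of the handlebodies $H_{g_j}$ bounded by its boundary
components.

Open all lassos. Push a finger of a projective edge through each connected sum
sphere, and fuse all the strands crossing that sphere into one. Its label is
projective, so Proposition~\ref{P:surgery}(ii) applies. Once all the spheres are
cut, $[M,T]$ is a linear combination of classes of admissible graphs in
$\bigsqcup_jH_{g_j}$. These lie in the image of $\Psi_{\bS}$ by
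Lemma~\ref{L:span}.
\end{proof}

\begin{theorem}\label{T:monoidal}
The maps $\chi_{\bS,\bS'}$ are isomorphisms, so $\V$ is a TQFT.
\end{theorem}

\begin{proof}
Use for $\bS\sqcup\bS'$ the handlebodies chosen for $\bS$ and $\bS'$. Then
$\chi_{\bS,\bS'}\circ(\Psi_{\bS}\otimes\Psi_{\bS'})=\Psi_{\bS\sqcup\bS'}$, and
Theorem~\ref{T:states} applies to all three objects.
\end{proof}

Together with the case $q=1$ of Theorem~\ref{T:states}, this proves
Theorem~\ref{T:main}.

\begin{remark}\label{R:compare}
The functor we obtain is isomorphic to that of \cite{DGGPR22}, for a suitable
normalization of their data. Indeed, by \cite[Lem.~4.4]{DGGPR22}, encircling by a
non-zero integral is a non-zero multiple of $\kappa$, so $\Lambda$ is an
integral. For this integral, \cite[Cor.~4.6]{DGGPR22} shows that their modularity
parameter is $1$, so their trace is our $\mt$, and we may take their constant
$\mathcal D$ to be $1$. Their red-to-blue operation \cite[Lem.~4.5]{DGGPR22}
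agrees with opening by Appendix~\ref{A:open}, so their closed invariant is $Z$.
Blue graphs span our state spaces, and we test vectors against more cobordisms
than they do. Their state spaces are thus natural quotients of ours, and the
dimensions agree.
\end{remark}

\appendix

\section{Proofs}

\subsection{Proof of Proposition~\ref{P:open}}\label{A:open}

Consider a blue graph with a distinguished coupon. Suppose its inputs include a
projective edge and have total label $R$. Suppose its first two outputs are the
ends of a single edge, oriented like a loop, and its other outputs have total
label $B$. For $X\in\C$ and $f\in\C(R,X^*\otimes X\otimes B)$, let
$\phi_X(f)\in\Sk_0(M)$ be the class obtained by labeling that edge by $X$ and the
coupon by $f$. We claim that
\begin{equation}\label{E:key}
 (i_X\otimes\id_B)\circ f=(i_Y\otimes\id_B)\circ f'
 \quad\Longrightarrow\quad\phi_X(f)=\phi_Y(f').
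\end{equation}
Let $\ell$ be a linear form on $\Sk_0(M)$. Since $R$ is projective,
Proposition~\ref{P:trace}(iii) gives unique morphisms
$b_X:X^*\otimes X\otimes B\to R$ with $\ell(\phi_X(f))=\mt_R(b_X\circ f)$ for all
$f$. Sliding a coupon $h:X\to Y$ from one end of the edge to the other shows that
\[
 \phi_X\bigl((h^*\otimes\id_X\otimes\id_B)\circ z\bigr)
 =\phi_Y\bigl((\id_{Y^*}\otimes h\otimes\id_B)\circ z\bigr)
\]
for all $z:R\to Y^*\otimes X\otimes B$. So the family $b_X$ is dinatural, and
$b_X=b\circ(i_X\otimes\id_B)$ for a single morphism $b$. Thus $\ell(\phi_X(f))$
depends only on $(i_X\otimes\id_B)\circ f$. As $\ell$ is arbitrary, this proves
\eqref{E:key}.

\emph{Independence of choices.} Open all the lassos of an admissible graph $T$,
using disjoint fingers of projective edges of $T$. We show that the resulting
class $o(T)\in\Sk_0(M)$ does not depend on the fingers or on the sections. Two
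systems of fingers can be made disjoint by general position, so it suffices to
change the choices for one lasso. Let $(P,s)$ and $(P',s')$ be two choices for
it. Drag both fingers to its coupon, that of $P$ arriving from the front and that
of $P'$ from behind, with their tips in the order $P,P'$. A finger that is not
used can be retracted. Hence the two openings are $\phi_G(f)$ and $\phi_G(f')$,
for $R=\coend\otimes P\otimes P'$, $B=P\otimes P'$, and
\[
 f=s\otimes\id_{P'},\qquad
 f'=(\id_{G^*\otimes G}\otimes c_{P,P'}^{-1})\circ(s'\otimes\id_P)
    \circ(\id_\coend\otimes c_{P,P'}).
\]
Both morphisms are sections of $i_G\otimes\id_B$, so the openings agree by
\eqref{E:key}. In particular, $o(T)$ is an isotopy invariant.

\emph{Relations.} For a relation (S), take all fingers from a projective edge
outside the box, and keep them outside it. The opened graphs then satisfy the
same relation.

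For a relation (L), open the other lassos in the same way on both sides, and drag
a projective edge $P$ next to the lasso involved. With
$R=X^*\otimes X\otimes P$ and $B=P$, the two sides become
$\phi_G\bigl(s\circ(i_X\otimes\id_P)\bigr)$ and $\phi_X(\id_R)$. These agree by
\eqref{E:key}.

Thus $o$ is a linear map $\Sk(M)\to\Sk_0(M)$. It fixes blue graphs, and we have
already seen that $o(T)=T$ in $\Sk(M)$. So it is the required inverse. \qed

\subsection{Proof of Proposition~\ref{P:surgery}(i)}\label{A:maslov}

Recall that $\mu(\lambda_1,\lambda_2,\lambda_3)$ is the signature of the form
$(a,b)\mapsto a_2\cdot b$ on $(\lambda_1+\lambda_2)\cap\lambda_3$, where
$a=a_1+a_2$ with $a_i\in\lambda_i$ \cite[Sec.~IV.3]{T94}. (The opposite sign
convention gives an isomorphic cobordism category, through $n\mapsto-n$.)

Let $N$ be a tubular neighborhood of $K$, with meridian $m$ and framing curve
$l$, so that $m\cdot l=1$ on $\partial N$. Give $\partial N$ the Lagrangian
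$\R m$. Let $\mathbb A=(N,K,0)$, with $K$ red, and let
$\mathbb B=(N',\varnothing,0)$, where $N'$ is the solid torus with boundary
$\partial N$ and meridian $l$. Let $\mathbb E:\partial N\to\bS$ be the exterior
of $N$ in $M$, with the graph $T$. We compose these in the category without
admissibility condition.

Up to their integers, $\mathbb E\circ\mathbb A$ and $\mathbb E\circ\mathbb B$ are
$(M,T\cup K)$ and $(M_K,T)$. By associativity, it suffices to show that
$Z(\mathbb E'\circ\mathbb A)=Z(\mathbb E'\circ\mathbb B)$ for every
$\mathbb E'=(E',T',n):\partial N\to\varnothing$ with a projective edge in each
component. We may assume that $E'$ is connected.

Let $\xi$ be the line $\ker(H_1(\partial N;\R)\to H_1(E';\R))$, and let $L$ be a
surgery link for $N\cup E'$, disjoint from $K$ and $T'$. Then $L\cup K$ is a
surgery link for $N'\cup E'$. Since $\mu(\R m,\R m,\xi)=0$, we have
\begin{align*}
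 Z(\mathbb E'\circ\mathbb A)&=\delta^{\,n-\sigma(L)}F'(L\cup K\cup T'),\\
 Z(\mathbb E'\circ\mathbb B)&=\delta^{\,n-\mu(\R l,\R m,\xi)-\sigma(L\cup K)}
   F'(L\cup K\cup T').
\end{align*}
It remains to check that $\sigma(L\cup K)-\sigma(L)=-\mu(\R l,\R m,\xi)$.

Write the linking matrix of $L\cup K$ as
$\left(\begin{smallmatrix}J&w\\w^{\mathsf T}&\gamma\end{smallmatrix}\right)$. The
space $H_1(E';\R)$ is generated by $m$ and by the meridians $m_i$ of $L$, with
relations $\sum_jJ_{ij}m_j+w_im=0$, and in it $l=\sum_iw_im_i+\gamma m$.

If $w=Ju$ for some real vector $u$, set $\rho:=\gamma-u^{\mathsf T}w$. The matrix
is congruent to $J\oplus(\rho)$, and $\xi$ is spanned by $l-\rho m$. Since
$(-\rho m)\cdot(l-\rho m)=-\rho$, both sides equal $\sgn\rho$.

Otherwise, some $u\in\ker J$ satisfies $u^{\mathsf T}w\neq0$. Then $m=0$ in
$H_1(E';\R)$, so $\xi=\R m$ and the Maslov index vanishes. The vector $u$ and the
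last basis vector span a hyperbolic plane, whose orthogonal complement has the
same signature as $J$. So the left-hand side vanishes too. \qed

\end{document}
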